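\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{Pro}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\K{\mathbb{K}}
\def\fA{\mathfrak{A}}
\def\hA{\widehat{\mathfrak{A}}}
\def\fI{\mathfrak{I}}
\def\fJ{\mathfrak{J}}
\def\ff{\mathfrak{f}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\d{\partial}
\def\om{\omega}
\def\la{\lambda}
\def\bl{\bar\lambda}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Formal quantisations of the Volterra hierarchy\\ and their classification}
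\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all commutation relations of the form $u_iu_j=\om_{ij}u_ju_i+(\text{terms of higher degree})$ that are compatible with every flow of the nonabelian Volterra hierarchy. The higher terms may be formal series, and neither locality nor shift invariance is assumed. The resulting quantisation ideals are labelled by a formal diffeomorphism $g(\la)$ and a skew-symmetric series $\theta(\la,\mu)$. The known one-parameter quantisation is the case $g=\om\la$, $\theta=0$, and it is the only one with polynomial relations. We construct commuting Hamiltonians for the open chains of the whole family. When $g$ is a M\"obius transformation, the relations are given by finite continued fractions. They equip the infinite Volterra lattice with a bi-quantum structure, whose classical limit is the pencil of the quadratic and cubic Poisson brackets.
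\end{abstract}

\section{Introduction}

A classical integrable system usually has many Poisson structures, and it is an old question which of them survive quantisation. The method of quantisation ideals, due to Mikhailov \cite{M20}, gives this question a precise form. The equations of motion are written once and for all in a free associative algebra. One then looks for two-sided ideals which are preserved by the dynamics and whose quotients have a basis of normally ordered monomials.

In this paper we consider the nonabelian Volterra lattice \cite{Bog}
\begin{equation}\label{vol}
\d_1(u_n)=u_{n+1}u_n-u_nu_{n-1},\qquad n\in\Z,
\end{equation}
and its hierarchy of commuting flows $\d_\ell$, $\ell\in\N$. Carpentier, Mikhailov and Wang \cite{CMW22} proved that all these flows preserve the ideal $\fI_a$ defined by
\begin{equation}\label{Ia}
u_nu_{n+1}=\om u_{n+1}u_n,\qquad u_nu_m=u_mu_n\quad\text{if }|n-m|\geq2 .
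\end{equation}
The limit $\om\to1$ gives the quadratic Poisson bracket of the commutative lattice. This is the case $\beta=0$ of the Poisson pencil \cite{FT}
\begin{equation}\label{pencil}
\{u_n,u_{n+1}\}=u_nu_{n+1}\bigl(\alpha+\beta(u_n+u_{n+1})\bigr),\qquad
\{u_n,u_{n+2}\}=\beta u_nu_{n+1}u_{n+2},
\end{equation}
in which the brackets of more distant variables vanish. The cubic part of the pencil suggests looking for relations with terms of higher degree,
\begin{equation}\label{rel}
u_iu_j=\om_{ij}u_ju_i+R_{ij},\qquad i<j,
\end{equation}
where $\om_{ij}\in\C^*$ and $R_{ij}$ is a formal series of normally ordered monomials of degree at least three.

We solve this problem completely. With every pair of formal series
\begin{equation}\label{par}
g(\la)=\om\la+g_2\la^2+\cdots,\quad \om\in\C^*,\qquad
\theta(\la,\mu)=-\theta(\mu,\la)\in\la\mu\,\C[[\la,\mu]],
\end{equation}
we associate a quantisation ideal $\fI(g,\theta)$ of the form (\ref{rel}) which is stable under the whole hierarchy (Theorem \ref{exist}). The equations of motion receive no corrections. Distinct pairs give distinct ideals, and every stable quantisation ideal of the form (\ref{rel}) occurs (Theorem \ref{class}). These statements hold for all $\om$, including roots of unity. The stability of $\fI_a$ is recovered for $g=\om\la$, $\theta=0$. This is the only case in which all the $R_{ij}$ are polynomials (Corollary \ref{poly}), so the use of series cannot be avoided.

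The series $g$ determines which flows are generated by the Hamiltonians (Theorem \ref{heis}). In particular, each flow $\d_\ell$ is a Heisenberg equation with the Hamiltonian $\sum u_n$ in a suitable quantisation. For $g=\om\la/(1-\gamma\la)$ and $\theta=0$ we find all the relations in closed form (Theorem \ref{biq}). The first of them is
\begin{equation}\label{first}
u_nu_{n+1}=\om\,u_{n+1}\bigl(1-\gamma(u_n+u_{n+1})\bigr)^{-1}u_n ,
\end{equation}
and their classical limit is the full pencil (\ref{pencil}).

The relations (\ref{Ia}) were obtained by Inoue and Hikami \cite{IH} with the $R$--matrix method. The paper \cite{CMW22} also treats a non-deformation quantisation of the even flows and a bi-quantum structure for period $3$. The quantum Hamiltonians were computed in \cite{CMW23}. In \cite{CMW25} the method was extended to the Bogoyavlensky, Toda and other hierarchies, and the pencil of the linear and quadratic Toda brackets was quantised. The recent note \cite{WCM26} studies algebras lying between the free and the quantum ones. All quantisation ideals of the Volterra hierarchy in these papers are generated by polynomials of degree two. Quantum versions of (\ref{pencil}) are known as lattice Virasoro algebras \cite{Bab,Vol,FV}, but those works do not address stability under the nonabelian flows.

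Several of our tools are known. We linearise the semi-infinite lattice by its moments \cite{KvM,Moser,BG}, following the description of multi-Hamiltonian structures through Weyl functions by Faybusovich and Gekhtman \cite{FG}. The quadratic relations that we impose on the moments are of the type occurring in Feigin--Odesskii shuffle algebras (see \cite{Neg}). We realise them by difference operators modelled on \cite{GKLO}. For linear $g$, closely related constructions appear in the theory of quantum $Q$--systems \cite{DFK,Tsy}. Our main tasks are to show that these relations give commutation relations without denominators on the infinite lattice, and that there are no others.

\section{Nonabelian Volterra hierarchy and formal quantisation ideals}\label{sec2}

In this section we fix the notation and recall how the semi-infinite hierarchy is linearised.

Let $\fA=\C\langle u_n\,;\,n\in\Z\rangle$. We denote by $\cS$ the automorphism $u_n\mapsto u_{n+1}$ and by $\cT$ the antiautomorphism $u_n\mapsto u_{-n}$. The Volterra hierarchy consists of the derivations \cite{CW,CMW22}
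\begin{equation}\label{hier}
\d_\ell(u_n)=X^{(\ell)}_{n+1}u_n-u_nX^{(\ell)}_{n-1},\qquad
X_n^{(\ell)}=\sum_{\substack{\alpha_1\geq n\geq\alpha_\ell\\ \alpha_{k+1}\geq\alpha_k-1}}u_{\alpha_1}\cdots u_{\alpha_\ell}.
\end{equation}
They commute with each other and with $\cS$, and they anticommute with $\cT$. For $\varphi=\sum_{\ell\geq1}\varphi_\ell\la^\ell$ we write $\d_\varphi=\sum\varphi_\ell\d_\ell$.

Let $\hA$ be the algebra of series $\sum_{d\geq0}f_d$, where $f_d\in\fA$ is a homogeneous polynomial of degree $d$. The {\em order} of a series is the least degree occurring in it, and topological terms refer to the filtration by order. A monomial $u_{i_1}\cdots u_{i_d}$ is {\em standard} if $i_1\geq\dots\geq i_d$. A {\em standard series} is a series of standard monomials.

\begin{definition}\label{def}
A closed two-sided ideal $\fI\subset\hA$ is a {\em formal quantisation ideal} if it contains no nonzero standard series and, for all $i<j$, contains an element
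\[
\ff_{ij}-R_{ij},\qquad \ff_{ij}=u_iu_j-\om_{ij}u_ju_i,
\]
where $\om_{ij}\in\C^*$ and $R_{ij}$ is a standard series of order at least $3$. It is {\em stable} if $\d_\ell(\fI)\subset\fI$ for all $\ell\in\N$.
\end{definition}

Reordering degree by degree, we see that every element of $\hA/\fI$ is represented by a unique standard series. Thus $\fI$ is determined by the relations (\ref{rel}), and the associated graded algebra of $\hA/\fI$ is $\fA/\langle\ff_{ij}\rangle$. If $\fI$ is stable, then $\langle\ff_{ij}\rangle$ is $\d_1$--stable. By \cite[Proposition 1]{CMW22}, this happens exactly when $\langle\ff_{ij}\rangle=\fI_a$ for some $\om$. From now on we therefore put $\om_{i,i+1}=\om$ and $\om_{ij}=1$ for $j>i+1$.

The {\em semi-infinite hierarchy} is defined on $\fA_+=\C\langle u_0,u_1,\dots\rangle$. Let $m_0=1$, and let $m_\ell$ be the result of putting $u_k=0$, $k\leq0$, in $X_1^{(\ell)}$. For $n\geq1$ we define $\d_\ell(u_n)$ by the same substitution in (\ref{hier}), and we set $\d_\ell(u_0)=m_\ell u_0$. In other words, we drop from (\ref{hier}) the terms containing a negative index or an additional letter $u_0$. Definition \ref{def} applies equally to $\hA_+$. The {\em moments} are
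\[
c_k=m_ku_0;\qquad c_0=u_0,\quad c_1=u_1u_0,\quad c_2=(u_2u_1+u_1^2)u_0,\quad\dots
\]
They have the triangular form
\begin{equation}\label{tri}
c_k=u_k\cdots u_1u_0+(\text{a polynomial in }u_0,\dots,u_{k-1}).
\end{equation}
Hence a sequence of invertible elements can be recovered from its moments by ring operations and inversions.

\begin{Lem}\label{lin}
We have $\d_\ell(c_k)=c_{k+\ell}$. The series $m(z)=\sum m_kz^k$ satisfies
\begin{equation}\label{cf}
m(z)=\bigl(1-z\,\cS(m(z))\,u_1\bigr)^{-1}.
\end{equation}
\end{Lem}
\begin{proof}
Let $L$ be the matrix whose nonzero entries are $L_{k,k+1}=1$ and $L_{k+1,k}=u_{k+1}$, $k\geq0$. The entries of its powers are sums over lattice paths. Listing the downward steps of a path, we find that $X_n^{(\ell)}$ restricts to $(L^{2\ell-1})_{n,n-1}$ and that $m_\ell=(L^{2\ell})_{00}$. Cutting a path at its returns to $0$ gives (\ref{cf}).

Let $A$ be the strictly lower triangular part of $L^{2\ell}$. The matrix $[L,A]=[L^{2\ell}-A,L]$ is supported on the first subdiagonal, where its entries are $(L^{2\ell})_{n+1,n-1}-(L^{2\ell})_{n,n-2}=\d_\ell(u_n)$. Thus $\d_\ell(L)=[L,A]$, and
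\begin{equation}\label{dm}
\d_\ell(m_k)=[L^{2k},A]_{00}=\sum_{j>0}(L^{2k})_{0j}(L^{2\ell})_{j0}=m_{k+\ell}-m_km_\ell .
\end{equation}
This is equivalent to $\d_\ell(c_k)=c_{k+\ell}$.
\end{proof}

\section{Quantisation of the semi-infinite Volterra hierarchy}\label{sec3}

In this section $g$ is as in (\ref{par}), while $\theta$ may be any skew-symmetric series in $\C[[\la,\mu]]$. We put
\[
F(\la,\mu)=(\mu-g(\la))\,e^{\theta(\la,\mu)},\qquad F_0(\la,\mu)=\mu-\om\la .
\]
For $G=\sum G_{kl}\la^k\mu^l$ let $C(G)=\sum G_{kl}c_kc_l$. By Lemma \ref{lin},
\begin{equation}\label{dC}
\d_\ell\,C(G)=C\bigl((\la^\ell+\mu^\ell)G\bigr).
\end{equation}
Therefore the hierarchy preserves the relations
\begin{equation}\label{mom}
C(Fs)=0\quad\text{for all symmetric polynomials }s(\la,\mu).
\end{equation}
We are going to convert them into commutation relations for the variables $u_k$.

\subsection{Quadratic relations for the moments}

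\begin{Lem}\label{mob}
Let $\gamma\in\C$, and let $u_0,u_1,\dots$ and $1-\gamma u_1$ be invertible elements of an associative algebra. Suppose that (\ref{mom}) holds with $\mu-\om\la-\gamma\la\mu$ in place of $F$. Then the same relations hold for the sequence $(u_1u_0^{-1},u_2,u_3,\dots)$. If $\gamma=0$, then $\ff_{ij}=0$ for all $0\leq i<j$.
\end{Lem}
\begin{proof}
Put $G=\mu-\om\la-\gamma\la\mu$, $x=\cS(m(z))u_1$ and $y=u_0^{-1}xu_0$. By (\ref{cf}),
\[
c:=\sum c_kz^k=(1-zx)^{-1}u_0=u_0(1-zy)^{-1},\qquad \sum c_{k+1}z^k=xc=cy .
\]
A tilde will mean that $z$ is replaced by a second variable $t$. We have
\begin{equation}\label{gen}
C\Bigl(\frac{G}{(1-z\la)(1-t\mu)}\Bigr)=c\,\bigl((1-\gamma y)\tilde x-\om y\bigr)\,\tilde c .
\end{equation}
This vanishes at $t=z$. Hence $(1-\gamma y)x=\om y$, that is,
\begin{equation}\label{conj}
u_0xu_0^{-1}=\om x(1-\gamma x)^{-1}.
\end{equation}
Introduce the series
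\[
d=\frac{x-\tilde x}{z-t}=u_2u_1+\cdots,\qquad e=\frac{zx-t\tilde x}{z-t}=x+td,\qquad K=\tilde xd^{-1}x=xd^{-1}\tilde x .
\]
The symmetrisation of (\ref{gen}) in $z,t$ vanishes, so $c(1-\gamma y)d\,\tilde c=\tilde c(1-\gamma\tilde y)d\,c$. We invert both sides and use $\om(1-\gamma y)^{-1}(1-zy)=\om+(\gamma-z)x$ to get
\[
(1-t\tilde x)\,d^{-1}\bigl(\om+(\gamma-z)x\bigr)=(1-zx)\,d^{-1}\bigl(\om+(\gamma-t)\tilde x\bigr).
\]
After expanding and dividing by $z-t$, this becomes $d^{-1}e-\gamma K=\om ed^{-1}+\gamma$. On the other hand, (\ref{conj}) gives $u_0du_0^{-1}=\om(1-\gamma x)^{-1}d(1-\gamma\tilde x)^{-1}$, and hence $u_0d^{-1}eu_0^{-1}=d^{-1}e-\gamma K$. Thus $U=eu_0^{-1}$ and $V=du_0^{-1}$ satisfy $V^{-1}U=\om UV^{-1}+\gamma$, or
\[
UV-\om VU-\gamma V^2=0 .
\]
The moments of the new sequence have the generating series $xu_0^{-1}$. The last equality therefore says that $C(G\,r(\la)r(\mu))=0$ for that sequence, where $r(\la)=(1-z\la)^{-1}(1-t\la)^{-1}$. The coefficients of $r(\la)r(\mu)$ in $z,t$ are the products of two complete symmetric polynomials in $\la,\mu$. These span all symmetric polynomials, which proves the first assertion.

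Let $\gamma=0$. By (\ref{conj}), $u_0u_1=\om u_1u_0$ and $u_0$ commutes with $\cS(m(z))$. By (\ref{tri}), $u_0$ then commutes with $u_2,u_3,\dots$. Put $q_0=u_0$ and $q_k=u_kq_{k-1}^{-1}$. Applying this conclusion to $(q_k,u_{k+1},\dots)$, we find that $q_ku_{k+1}=\om u_{k+1}q_k$ and that $q_k$ commutes with $u_j$ for $j>k+1$. Since $u_k=q_kq_{k-1}$, all $\ff_{ij}$ vanish.
\end{proof}

Consider a sequence $v=(v_0,v_1,\dots)$ of invertible elements of a complete filtered algebra. Suppose that $v_k^{\pm1}$ has order at least $\pm1$ for $k\geq1$, and that $v_0^{\pm1}$ has order at least $\pm e$ for some $e\in\Z$. We call $v$ an {\em $F$--sequence} if its moments satisfy (\ref{mom}). By continuity, (\ref{mom}) then holds for symmetric series $s$ as well. In the next statement standard monomials may have negative exponents.

\begin{Pro}\label{univ}
There are standard Laurent series $R^+_{ij}$, $0\leq i<j$, of order at least $3$ and of the same degree in $u_0$ as $u_iu_j$, such that every $F$--sequence satisfies
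\begin{equation}\label{relp}
v_iv_j=\om_{ij}v_jv_i+R_{ij}^+(v).
\end{equation}
If $F=F_0$, we may take $R^+_{ij}=0$.
\end{Pro}
\begin{proof}
By Lemma \ref{mob}, the ideal of $\C\langle u_0^{\pm1},u_1^{\pm1},\dots\rangle$ generated by the elements $C(F_0s)$ contains all $\ff_{ij}$. Hence any homogeneous element of degree $d$ is a standard Laurent polynomial plus a finite sum of terms $a\,C(F_0s)\,b$, all of degree $d$. On an $F$--sequence such a term takes the same value as $a\,C((F_0-F)s)\,b$, which has order greater than $d$. We start with $\ff_{ij}$ and repeat this step degree by degree. Each step can be chosen to preserve the degree in $u_0$, so the remainders tend to zero on every $F$--sequence.
\end{proof}

\subsection{Spectral representation}

We now construct two $F$--sequences. They will show that the relations (\ref{relp}) are consistent and free of negative powers.

Let $\la_1,\la_2,\dots$ be indeterminates. We put $\la_0=0$ and $\bl_a=g^{-1}(\la_a)$, where $g^{-1}$ is the compositional inverse. Let $\K$ be the field of series $\sum_{d\geq d_0}f_d$, where $f_d$ is a homogeneous rational function of the $\la_a$ of degree $d$. We adjoin to $\K$ invertible elements $\rho_a$, $a\geq0$, subject to
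\begin{equation}\label{rho}
\rho_af=f|_{\la_a\mapsto g(\la_a)}\,\rho_a\quad(f\in\K),\qquad
F(\la_a,\la_b)\rho_a\rho_b=-F(\la_b,\la_a)\rho_b\rho_a\quad(a\ne b).
\end{equation}
The conjugation by $\rho_c$ prescribed here respects the relations among the other generators. We thus obtain an iterated skew Laurent extension of $\K$, with a basis of ordered monomials $\rho^\nu$.

If $f$ is a homogeneous rational function, we say that the term $f\rho^\nu$ has degree $\deg f+\sum\nu_a$ and {\em height} $\sum a\nu_a$. Let $\cD$ be the algebra of those infinite sums of terms in which the degrees are bounded below and, for all $d$ and $h$, only finitely many terms have degree $\leq d$ and height $\leq h$. It is complete for the filtration by order. The rules $\d_\ell(\rho_a)=\la_a^\ell\rho_a$ and $\d_\ell(\K)=0$ respect (\ref{rho}) and define derivations of $\cD$.

Put $\tau_a=\rho_{a+1}\rho_a^{-1}$. Let $\cO\subset\cD$ be the subalgebra of power series in the $\tau_a$ with coefficients in $\K$, and let $\mathfrak m\subset\cO$ be the ideal of series without constant term. For $f\in\K^*$ we write $X\approx f\rho^\nu$, and call $f\rho^\nu$ the {\em leading term} of $X$, if
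\[
X=(1+Y)f\rho^\nu,\qquad Y\in\mathfrak m\ \text{ of order at least }0 .
\]
Such elements form a multiplicative group, and their leading terms multiply. Finally, let
\[
\eta_a=\prod_{c=1}^{a-1}(\la_a-\la_c)(\la_a-\bl_c)\,\rho_a,\qquad y_a=\eta_{a+1}\eta_a^{-1}\la_a^{-1}\in\K^*\tau_a,\qquad a\geq1 .
\]

\begin{Lem}\label{spec}
For $\epsilon\in\{0,1\}$ there is an $F$--sequence $v$ in $\cD$ with moments $c_k=\sum_{b\geq\epsilon}\la_b^k\rho_b$. It satisfies the semi-infinite hierarchy, and its leading terms are
\[
\begin{array}{llll}
\epsilon=1:\quad& v_0\approx\rho_1,\quad& v_{2a-1}\approx\la_a,\quad& v_{2a}\approx y_a;\\[2pt]
\epsilon=0:& v_0\approx\rho_0,& v_{2a-1}\approx f_a\tau_{a-1},\quad& v_{2a}\approx\la_a ,
\end{array}
\]
where $a\geq1$ and $f_a\in\K$ has order $1$.
\end{Lem}
\begin{proof}
The given $c_k$ satisfy (\ref{mom}) by (\ref{rho}) and the identity $F(\la,g(\la))=0$.

Define a left $\cD$--linear functional on $\cD[\zeta]$ by $\cL(\zeta^{2k})=c_k$ and $\cL(\zeta^{2k+1})=0$. We shall choose the $v_k$ inductively so that the polynomials
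\begin{equation}\label{psi}
\psi_0=1,\qquad\psi_1=\zeta,\qquad\psi_{k+1}=\zeta\psi_k-v_k\psi_{k-1}
\end{equation}
satisfy $\cL(\zeta^j\psi_k)=0$ for $j<k$. Put $w_k=\cL(\zeta^k\psi_k)$ and $v_0=w_0$. If $w_{k-1}$ is invertible, the choice $v_k=w_kw_{k-1}^{-1}$ gives this property for $\psi_{k+1}$. We must therefore find the leading term of $w_k$, assuming that $v_1,\dots,v_{k-1}$ are as stated.

Write $k=2a+p$ with $p\in\{0,1\}$, and $\psi_k=\zeta^pP(\zeta^2)$, where $P$ is monic of degree $a$ with coefficients on the left. The element
\[
\cL(\zeta^{2j+p}\psi_k)=\sum_{b\geq\epsilon}P(\la_b)\la_b^p\,\rho_b\,\bl_b^{\,j}
\]
is zero for $j<a$ and equals $w_k$ for $j=a$. Hence, for any $r(x)=\sum_{j\leq a}r_jx^j\in\K[x]$,
\begin{equation}\label{orth}
\sum_{b\geq\epsilon}P(\la_b)\la_b^p\,\rho_b\,r(\bl_b)=w_kr_a .
\end{equation}
Only the indices $b\geq b_0=\max(\epsilon,p)$ contribute. Let $J=\{b_0,\dots,b_0+a-1\}$. The choice $r=\prod_{c\in J}(x-\bl_c)$ gives
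\begin{equation}\label{wk}
w_k=\sum_{b\geq b_0+a}P(\la_b)\la_b^p\prod_{c\in J}(\la_b-\bl_c)\,\rho_b .
\end{equation}
By (\ref{psi}) and the induction hypothesis, $P(\la_b)\in\cO$ has order at least $a$, and $P(x)\equiv\prod_{c\in J}(x-\la_c)$ modulo $\mathfrak m$. So the leading term of (\ref{wk}) comes from $b=b_0+a$. For $\epsilon=1$ we get $w_{2a}\approx\eta_{a+1}$. For $\epsilon=0$ we get $w_0\approx\rho_0$ and $w_{2a}\approx\la_a^2\eta_a$, $a\geq1$. In both cases $w_{2a+1}\approx\la_{a+1}\eta_{a+1}$. This completes the induction.

From (\ref{psi}) we have $\zeta^j=\sum_k(L^j)_{0k}\psi_k$, with $L$ evaluated at $v$. Applying $\cL$ shows that the moments of $v$ are the $c_k$. Finally, $\d_\ell(c_k)=c_{k+\ell}$ in $\cD$, so $v$ satisfies the hierarchy by Lemma \ref{lin} and (\ref{tri}).
\end{proof}

We call a site $k\geq1$ {\em small} if $v_k\in\mathfrak m$. The even sites are small for $\epsilon=1$, and the odd sites for $\epsilon=0$.

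\begin{Pro}\label{half}
The following statements hold.
\begin{enumerate}
\item[{\rm(i)}] No nonzero standard Laurent series vanishes on either sequence of Lemma \ref{spec}. In particular, the series $R^+_{ij}$ are unique.
\item[{\rm(ii)}] The monomials of $R^+_{ij}$ have nonnegative exponents and contain both $u_i$ and $u_j$.
\item[{\rm(iii)}] If $1\leq k<i<j$, then $R^+_{ij}|_{u_k=0}=\cS^k(R^+_{i-k,j-k})$.
\item[{\rm(iv)}] For $i\geq1$ and $\varphi\in\la\C[[\la]]$, the series $R^+_{ij}$ does not change when $\theta$ is replaced by $\theta+\varphi(\la)-\varphi(\mu)$.
\end{enumerate}
\end{Pro}
\begin{proof}
(i) The value at $v$ of a standard Laurent monomial has a leading term $f\rho^\nu$. Its {\em initial term} is obtained by keeping the lowest homogeneous part of $f$. All its other terms have greater degree, or the same degree and greater height.

The vector $\nu$ determines the exponents at the site $0$ and at the small sites. With these exponents fixed, the initial term is, up to a nonzero constant, a fixed term multiplied by a Laurent monomial in the $\la_a$. This monomial records the remaining exponents. Hence the initial terms of distinct monomials are linearly independent over $\C$. In a nonzero series, take the monomials of least degree and, among them, those whose initial terms have least height. Their initial terms cannot cancel.

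(ii) Call a monomial of $R_{ij}^+$ bad if its exponent at some small site is less than the exponent in $u_iu_j$. Let $f\rho^\nu$ be the leading term of $v_iv_j$. The elements $v_iv_j$, $v_jv_i$ and the values of all monomials that are not bad lie in $\cO\rho^\nu$. The initial terms of bad monomials do not. The argument of (i), applied to the bad monomials, shows that there are none. We use this for both values of $\epsilon$. The exponent of $u_0$ is given by Proposition \ref{univ}.

(iii) Write $k=2a+p$ with $p\in\{0,1\}$ and take $\epsilon=1-p$. Then $v_k\in\cO\tau_a$ and $J=\{1,\dots,a\}$. Let $X\mapsto X^\circ$ be the homomorphism $\cO\to\cO$ which puts $\tau_a=0$, extended to the module $\cO\rho_{a+1}$. It commutes with the $\d_\ell$, annihilates $v_k$, and preserves the leading terms of the other $v_l$, $l\geq1$.

For $c\in J$, take $r=\prod_{c'\in J\setminus\{c\}}(x-\bl_{c'})$ in (\ref{orth}). Since $\rho_b\rho_c^{-1}\in\cO\tau_a$ for $b>a$, we obtain $P(\la_c)\in\cO\tau_a$. As $P$ is monic, interpolation gives
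\begin{equation}\label{char}
P^\circ(x)=\prod_{c=1}^a(x-\la_c).
\end{equation}
Now (\ref{wk}) yields
\[
w_k^\circ=\sum_{b>a}\rho_b',\qquad\rho'_b=\la_b^p\prod_{c=1}^a(\la_b-\la_c)(\la_b-\bl_c)\,\rho_b .
\]
The elements $\rho'_b$, $b>a$, again satisfy (\ref{rho}).

Since $w_k=v_k\cdots v_0$, we have $\d_1(w_k)=(v_{k+1}+v_k)w_k$. Hence $(w_k^\circ,v^\circ_{k+1},v^\circ_{k+2},\dots)$ satisfies the first equation of the semi-infinite hierarchy. By Lemma \ref{lin}, its moments are $\d_1^l(w_k^\circ)=\sum_{b>a}\la_b^l\rho'_b$, so it is an $F$--sequence. We conclude that both series in (iii) take the value $v_i^\circ v_j^\circ-\om_{ij}v_j^\circ v_i^\circ$ at $v^\circ$. The proof of (i) applies to the elements $v_l^\circ$, $l\geq 1$, $l\neq k$, and so these series coincide.

(iv) Adjoin to $\cD$ an invertible element $\xi$ of order $0$ with $\xi X\xi^{-1}=\exp(2\d_\varphi)X$, and complete. Passing from $v$ to $(v_0\xi,v_1,v_2,\dots)$ replaces $c_k$ by $c_k\xi$ and $C(G)$ by $C(Ge^{2\varphi(\mu)})\xi^2$. The new sequence is therefore an $Fe^{\varphi(\la)-\varphi(\mu)}$--sequence. The claim follows from Proposition \ref{univ} and (i).
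\end{proof}

Let $\fI_+$ be the kernel of the map $\hA_+\to\cD$, $u_k\mapsto v_k$. By Lemma \ref{spec} and Proposition \ref{half}, it is a stable formal quantisation ideal of $\hA_+$ with the relations (\ref{relp}).

\section{Quantisation ideals of the Volterra hierarchy}\label{sec4}

In this section we pass to the infinite lattice, and then show that our construction gives every stable formal quantisation ideal.

\subsection{Construction of the ideals}

Given a pair (\ref{par}), we put
\[
E(\la,\mu)=\frac{g(\mu)-\la}{\mu-g^{-1}(\la)}\,e^{-2\theta(\la,\mu)} .
\]
The fraction is a divided difference of $g$, so $E$ is a power series with constant term $\om$. Colons will denote a commutative series with each monomial written in standard order.

\begin{theorem}\label{exist}
For every pair (\ref{par}), the limits
\[
R_{ij}=\lim_{n\to\infty}\cS^{-n}(R^+_{i+n,j+n}),\qquad i<j,
\]
exist in $\hA$ and define a stable, shift invariant formal quantisation ideal $\fI(g,\theta)$. Its relations include
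\begin{equation}\label{lead}
\begin{gathered}
u_2u_3=g(u_3)u_2+\cdots,\qquad u_5u_6=u_6\,g(u_5)+\cdots,\\
u_2u_6={:}\,\Psi\,u_6u_2\,{:}+\cdots,\qquad
\Psi=\frac{E(u_3,u_7)E(u_1,u_5)}{E(u_1,u_7)E(u_3,u_5)},
\end{gathered}
\end{equation}
where the dots stand for standard monomials with additional letters of even index. The displayed terms determine $g$ and $\theta$. The ideal $\fI(\om\la,0)$ is the closure of $\fI_a$.
\end{theorem}
\begin{proof}
By Proposition \ref{half}(iii), a monomial of $R^+_{ij}$ which contains $u_l$ with $1\leq l<i$ contains all of $u_l,\dots,u_i$. For $i>d$, the component of degree $d$ of $R^+_{ij}$ therefore does not involve $u_1$. By (iii) with $k=1$, it equals the corresponding component of $\cS(R^+_{i-1,j-1})$. Thus the limits exist.

Let $\pi$ be the substitution $u_k=0$, $k\leq0$. It intertwines the hierarchy with the semi-infinite one. By Proposition \ref{half}(ii),(iii), the element $\pi(\ff_{ij}-R_{ij})$ equals $\ff_{ij}-R_{ij}^+$ for $i\geq1$ and vanishes for $i\leq0$. Define
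\[
\fI(g,\theta)=\{f\in\hA\ ;\ \pi\cS^n(f)\in\fI_+\text{ for all }n\in\Z\}.
\]
This ideal is closed, stable and shift invariant, and it contains all $\ff_{ij}-R_{ij}$. If $f$ is a nonzero standard series, then so is $\pi\cS^n(f)$ for large $n$, and hence $f\notin\fI(g,\theta)$. For $F=F_0$ all the $R_{ij}$ vanish.

To prove (\ref{lead}), we take $\epsilon=1$ and compare in (\ref{relp}) the terms whose monomial $\rho^\nu$ is that of the leading term of $v_iv_j$. Monomials with additional even letters contribute nothing, and the others contribute their leading terms. By the proof of Proposition \ref{half}(i), it suffices to check (\ref{lead}), without the dots, for $u_{2a-1}=\la_a$ and $u_{2a}=y_a$.

The relations $y_a\la_{a+1}=g(\la_{a+1})y_a$ and $\la_ay_a=y_ag(\la_a)$ are immediate. For $a<b$, (\ref{rho}) gives
\[
\eta_a\eta_b=-\frac{\la_b-g(\la_a)}{\la_b-\bl_a}\,\frac{F(\la_b,\la_a)}{F(\la_a,\la_b)}\,\eta_b\eta_a=E(\la_a,\la_b)\,\eta_b\eta_a .
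\]
Hence $y_1\eta_by_1^{-1}=E(\la_2,\la_b)E(\bl_1,\la_b)^{-1}\eta_b$ for $b\geq3$, and
\[
y_1y_3=\frac{E(\la_2,\la_4)E(\bl_1,\bl_3)}{E(\bl_1,\la_4)E(\la_2,\bl_3)}\,y_3y_1 .
\]
Since $\bl_ay_a=y_a\la_a$, this is the last relation in (\ref{lead}).

The first relation in (\ref{lead}) determines $g$. As $\theta(\la,0)=0$, the restriction of $\Psi$ to $u_1=u_5=0$ is $e^{-2\theta(u_3,u_7)}$ times an invertible series depending only on $g$. This determines $\theta$.
\end{proof}

\subsection{Classification of the ideals}

We shall use two lemmas proved in the Appendix, and the following theorem of Cohn \cite{Cohn} (see also \cite{Lich}). {\em A ring with an integer-valued valuation whose associated graded ring is an Ore domain embeds in a skew field to which the valuation extends.} After completion, we may assume that this skew field is complete.

\begin{theorem}\label{class}
Every stable formal quantisation ideal $\fI\subset\hA$ equals $\fI(g,\theta)$ for a unique pair (\ref{par}). In particular, it is shift invariant.
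\end{theorem}
\begin{proof}
We first restrict $\fI$ to the half-line. Let $\mathfrak N_r$ be the closed span of the words which contain a negative index or more than $r$ letters $u_0$. The flows preserve $\mathfrak N_r$. By Lemma \ref{normal}, each monomial of $R_{ij}$ contains $u_i$ and $u_j$, so reduction to standard form also preserves $\mathfrak N_r$.

Let $\fJ$ be the closed span of those $f\in\hA_+$ which are homogeneous in $u_0$, of some degree $r$, and lie in $\fI+\mathfrak N_r$. It is an ideal, it is preserved by the semi-infinite hierarchy, and it contains no nonzero standard series. It also contains the elements $\ff_{ij}-R_{ij}$, $0\leq i<j$, with all monomials containing a negative index or an additional $u_0$ removed. Thus $\fJ$ is a stable formal quantisation ideal of $\hA_+$. We write $\cB_+=\hA_+/\fJ$ and $\cA_+=\fA_+/\langle\ff_{ij}\rangle$.

Next we construct $F$ such that $C(F)=0$ in $\cB_+$. The element $C(F_0)=\ff_{01}u_0$ has order at least $4$ in $\cB_+$. Suppose that $C(F)$ has order at least $d+2$ for some $F=(\mu-g(\la))e^\theta$ and $d\geq2$. Let $Z\in\cA_+$ be its component of degree $d+2$. By (\ref{dC}), the operator
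\begin{equation}\label{Eop}
\cE(z)=\exp\Bigl(-\sum_{\ell\geq1}\frac{z^\ell}{\ell}\,\d_\ell\Bigr)
\end{equation}
sends $C(F)$ to $C((1-z\la)(1-z\mu)F)$. Its coefficients are homogeneous operators, so $\cE(z)Z$ is a polynomial in $z$.

By Lemma \ref{quad}, $Z=C(\kappa\la^d+F_0\vartheta)$, where $\kappa\in\C$ and $\vartheta$ is skew-symmetric and homogeneous of degree $d-1$. We replace $g$ by $g+\kappa\la^d$ and $\theta$ by $\theta-\vartheta$. This changes $F$ by $-\kappa\la^d-F_0\vartheta$ and terms of higher degree, so $C(F)$ now has order at least $d+3$. In the limit $C(F)=0$. Applying $\d_1$ and $\d_2$ repeatedly, we obtain all the relations (\ref{mom}).

The associated graded algebra $\cA_+$ of $\cB_+$ is an increasing union of Noetherian domains, and hence an Ore domain. By Cohn's theorem, $(u_0,u_1,\dots)$ is an $F$--sequence in a complete skew field containing $\cB_+$. So the relations of $\fJ$ are (\ref{relp}). By Proposition \ref{half}(iv), subtracting $\theta(\la,0)-\theta(\mu,0)$ from $\theta$ does not affect the relations with $i\geq1$. We have thus found a pair (\ref{par}) for which the relations of $\fI$ and $\fI(g,\theta)$ agree after putting $u_k=0$, $k\leq0$.

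Applying the same argument to $\cS^n(\fI)$, $n\geq0$, we find a pair $(g^{(n)},\theta^{(n)})$ for which the relations of $\fI$ and $\fI(g^{(n)},\theta^{(n)})$ agree after putting $u_k=0$, $k\leq-n$. All these pairs give the same terms (\ref{lead}), so they coincide. Letting $n\to\infty$, we obtain $\fI=\fI(g,\theta)$.
\end{proof}

\begin{Cor}\label{poly}
If all the series $R_{ij}$ of a stable formal quantisation ideal are polynomials, then they vanish, and the ideal is the closure of $\fI_a$.
\end{Cor}
\begin{proof}
By (\ref{lead}), $g$ and $\Psi$ are polynomials. Interchanging $u_1$ and $u_3$ inverts $\Psi$, so $\Psi$ is constant and equal to $1$. Thus $E(\la,\mu)=\om^{-1}E(\la,0)E(0,\mu)$.

Let $D(x,y)=(g(x)-g(y))/(x-y)$. The polynomial
\[
E(g(x),g(y))\,E(g(y),g(x))=D(x,g(y))\,D(y,g(x))
\]
is then the product of a polynomial in $x$ and a polynomial in $y$. By unique factorisation, the same is true of $D(x,g(y))$. Its leading coefficient in $x$ is constant, so it does not depend on $y$. This forces $g=\om\la$. Now $E=\om e^{-2\theta}$, and the factorisation of $E$ gives $\theta=0$.
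\end{proof}

\section{Heisenberg form and bi-quantum structure}\label{sec5}

\subsection{Quantum Hamiltonians}

Every monomial of $R_{ij}$ contains $u_i$ and $u_j$. We can therefore put $u_k=0$ for $k\notin\{1,\dots,N\}$ in $\hA/\fI(g,\theta)$. This gives the algebra $\cB_N$ of the {\em open chain}. Its elements are the standard series in $u_1,\dots,u_N$, and the flows act on it. Following \cite{WCM26}, we define $H_\ell\in\cB_N$ by
\[
-\log\Bigl(1+\sum_{r\geq1}(-z)^rT_r\Bigr)=\sum_{\ell\geq1}\frac{z^\ell}{\ell}H_\ell,\qquad
T_r=\sum_{k_s\geq k_{s+1}+2}u_{k_1}\cdots u_{k_r}.
\]
For example, $H_1=u_1+\dots+u_N$.

\begin{theorem}\label{heis}
In $\cB_N$ the elements $H_\ell$ are commuting first integrals of all the flows, and
\begin{equation}\label{H}
[H_\ell,u_n]=\d_{\la^\ell-g(\la)^\ell}(u_n).
\end{equation}
\end{theorem}
\begin{proof}
Since $\cB_{N-1}$ is a quotient of $\cB_N$, we may assume that $N=2a-1$. We take $\epsilon=1$ and put $\tau_a=0$, as in Proposition \ref{half}(iii). The elements $v_l^\circ$ faithfully represent the quotient of $\hA/\fI(g,\theta)$ by $u_{2a}$ and by the $u_k$ with $k\leq0$. It suffices to prove the identities for these elements.

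By (\ref{psi}), $\psi_{2a}=\zeta^{2a}+\sum_{r\geq1}(-1)^rT_r\zeta^{2a-2r}$. Hence (\ref{char}) gives $H_\ell=\la_1^\ell+\dots+\la_a^\ell$. These elements commute and are annihilated by the flows. The moments become $\sum_{b=1}^a\la_b^k\rho_b$, and $[H_\ell,\rho_b]=(\la_b^\ell-g(\la_b)^\ell)\rho_b$ for $1\leq b\leq a$. So the two derivations in (\ref{H}) agree on the moments. By (\ref{tri}), they agree on $v_1^\circ,\dots,v_N^\circ$.
\end{proof}

For $g=\om\la$ we recover the factor $1-\om^\ell$ of \cite{CMW23,WCM26}. On the infinite lattice, each standard monomial occurs in only finitely many of the commutators $[u_k,u_n]$, $k\in\Z$. Their sum is therefore defined coefficient by coefficient, and by (\ref{H}) it equals $\d_{\la-g}(u_n)$. Taking $g=\la-\hbar\la^\ell$ with $\ell\geq2$ and $\hbar\neq 0$, we obtain
\[
\d_\ell(u_n)=\frac1\hbar\sum_{k\in\Z}[u_k,u_n].
\]

\subsection{Bi-quantum structure of the infinite Volterra lattice}

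For $\gamma\in\C$ and $i\leq j$, we define finite continued fractions by
\[
M_{j+1,j}=1,\qquad M_{ij}=(1-\gamma M_{i+1,j}\,u_i)^{-1}.
\]

\begin{theorem}\label{biq}
Let $\om\in\C^*$, $\gamma\in\C$ and $g=\om\la/(1-\gamma\la)$. The ideal $\fI(g,0)$ is the closed ideal defined by the relations (\ref{first}), $n\in\Z$, and
\begin{equation}\label{far}
[u_i,u_j]=\om\gamma^{-2}(1-\gamma u_i)(M_{ij}-M_{i,j-1}),\qquad j\geq i+2 .
\end{equation}
In particular, these relations are consistent and are preserved by every flow of the nonabelian Volterra hierarchy.
\end{theorem}

The right-hand side of (\ref{far}) begins with $\om\gamma^{j-i-1}u_j\cdots u_i$, and its homogeneous components are polynomial in $\gamma$. If $\om=1+\alpha\hbar$ and $\gamma=\beta\hbar$, the terms of first order in $\hbar$ in (\ref{first}) and (\ref{far}) are exactly the brackets (\ref{pencil}).

\begin{proof}
We first show that $R_{ij}$ involves only $u_i,\dots,u_j$. With $\varphi=\frac12\log(1-\gamma\la)$, the polynomial $\mu-\om\la-\gamma\la\mu$ is the product of $F=(\mu-g(\la))e^{\varphi(\la)-\varphi(\mu)}$ and an invertible symmetric series. By Proposition \ref{half}(iv), we may compute the relations of $\fI(g,0)$ with this $F$. If $v$ is an $F$--sequence, then so is $(v_1v_0^{-1},v_2,\dots)$ by Lemma \ref{mob}. Hence $R^+_{i+1,j+1}=\cS(R^+_{ij})$ for $i\geq1$, and $R_{ij}$ has no letters $u_k$ with $k<i$.

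The antiautomorphism $\cS^8\cT:u_k\mapsto u_{8-k}$ preserves standard monomials and anticommutes with the flows. It therefore maps $\fI(g,0)$ to a stable formal quantisation ideal. In our case
\[
E(\la,\mu)=\frac{\om}{(1-\gamma g^{-1}(\la))(1-\gamma\mu)},
\]
so $\Psi=1$, and $\cS^8\cT$ permutes the displayed parts of the relations (\ref{lead}). By Theorems \ref{exist} and \ref{class}, it preserves $\fI(g,0)$. Thus $R_{ij}$ has no letters $u_k$ with $k>j$ either.

It follows that an identity in $u_1,\dots,u_j$ holds in $\hA/\fI(g,0)$ as soon as it holds in $\cB_j$. In $\cB_j$ we have $m(\gamma)=M_{1j}$ by (\ref{cf}), and $\d_\ell(u_1)=m_{\ell+1}-u_1m_\ell$ by (\ref{dm}). For $j\geq2$, equation (\ref{H}) with $\ell=n=1$ gives
\[
u_2u_1+\sum_{k=2}^j[u_1,u_k]=\om\sum_{\ell\geq1}\gamma^{\ell-1}\d_\ell(u_1)=\om\gamma^{-2}\bigl((1-\gamma u_1)M_{1j}-1\bigr).
\]
In $\cB_2$ we have $\d_\ell(u_1)=u_2(u_1+u_2)^{\ell-1}u_1$, so the case $j=2$ is (\ref{first}) with $n=1$. The difference of the cases $j$ and $j-1$ is (\ref{far}) with $i=1$. The remaining relations follow by shift invariance. Their lowest terms are the $\ff_{ij}$, so they reduce every series to a standard one. Hence they generate $\fI(g,0)$ as a closed ideal.
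\end{proof}

\section{Summary and discussion}

We have shown that the stable formal quantisation ideals of the nonabelian Volterra hierarchy are in bijection with the pairs $(g,\theta)$. The series $g$ determines the Heisenberg equations, while $\theta$ can be read from the exchange relations between distant sites. The family contains an explicit quantisation of the pencil of quadratic and cubic brackets. It also contains algebras that cannot be obtained from (\ref{Ia}) by a change of variables. Indeed, for $\om=1$ and $g\neq\la$ the quotient is noncommutative while its associated graded algebra is commutative. It is therefore not isomorphic, as a filtered algebra, to the completion of any $\fA/\fI_a$.

The scope of these results has some limits. We have classified ideals, and have not determined all isomorphisms between their quotients. The relations are formal, and we make no claim about convergence or representations by operators, for which the rational relations of Theorem \ref{biq} are the natural first case. Our classification also assumes stability under all the flows. It does not cover ideals preserved only by a sub-hierarchy, such as the non-deformation quantisation of \cite{M20,CMW22}. We leave open the description of the deformations of that ideal by terms of higher degree.

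\section*{Appendix: Lemmas used for the proof of Theorem \ref{class}}

\begin{Lem}\label{normal}
If a formal quantisation ideal $\fI\subset\hA$ is preserved by $\d_1$, then every monomial of $R_{ij}$ contains $u_i$ and $u_j$.
\end{Lem}
\begin{proof}
Put $\cB=\hA/\fI$, $\cA=\fA/\fI_a$ and $\d=\d_1$. Then $\cA'=\cA/\cA u_0$ is the tensor product $\cA_<\otimes\cA_>$ of the subalgebras generated by the variables with negative and with positive indices. The derivation induced by $\d$ preserves both factors.

Since $\cA$ is a domain, the left ideal $\cB u_0$ is closed and has associated graded space $\cA u_0$. So any $b\in\cB$ is uniquely the sum of an element of $\cB u_0$ and a standard series $p(b)$ without $u_0$, neither of smaller order than $b$. We claim that $p(u_0u_j)=0$ for all $j$. It will follow that $\cB u_0$ is a two-sided ideal, and hence is the closed span of the standard monomials containing $u_0$. Applying this to all the ideals $\cS^n(\fI)$ proves the lemma.

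Suppose that the claim fails, and let $d+1$ be the least order of the elements $p(u_0u_j)$. Writing $u_0a=a'u_0+p(u_0a)$, we have
\[
p(u_0ab)=p\bigl(a'\,p(u_0b)+p(u_0a)\,b\bigr).
\]
By induction on the length of words, the map $a\mapsto p(u_0a)$ raises the order by at least $d$. It induces a nonzero map $\delta:\cA\to\cA'$ of degree $d$ such that
\[
\delta(ab)=\sigma(a)\delta(b)+\delta(a)b,\qquad\delta(\cA u_0)=0,
\]
where $\sigma$ is defined by $u_0a=\sigma(a)u_0$ in $\cA$. Differentiating $u_0a=a'u_0+p(u_0a)$, applying $p$ and keeping the lowest terms, we obtain
\begin{equation}\label{delta}
\d\delta(a)-u_1\delta(a)=\delta(\d a)-\delta(u_{-1}a)+\sigma(a)\delta(u_{-1}).
\end{equation}

Suppose that $\delta(u_j)\ne0$ for some $j<0$. Let $e\leq d+1$ be the largest $\cA_>$--degree occurring in the elements $\delta(u_j)$, $j<0$. For $a=u_j$, $j<0$, the right-hand side of (\ref{delta}) has $\cA_>$--degree at most $e$. The component of $\cA_>$--degree $e+1$ thus provides a nonzero $b\in\cA_>$ with
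\begin{equation}\label{eig}
\d b=u_1b .
\end{equation}
If $j>0$, then $a=u_j$ commutes with $u_{-1}$ in $\cA$, and (\ref{delta}) becomes
\[
\d\delta(a)+\delta(a)u_{-1}=u_1\delta(a)+\delta(\d a).
\]
If some such $\delta(u_j)$ is nonzero, the same argument with the $\cA_<$--degree provides a nonzero $b\in\cA_<$ with $\d b=-bu_{-1}$. Then $\cT(b)$ satisfies (\ref{eig}).

It remains to exclude (\ref{eig}). Put $[k]=(1-\om^k)/(1-\om)$, with $[k]=k$ if $\om=1$. For a standard monomial $u^\beta\in\cA_>$ we have
\[
\d(u^\beta)=\sum_{n\geq1}[\beta_{n-1}-\beta_{n+1}]\,u_nu^\beta,\qquad\beta_0=0 .
\]
Choose exponents $(\beta_2,\beta_4,\dots)$ occurring in $b$ with the least sum, and take the component of (\ref{eig}) with these exponents. Since $\cA_>$ is a domain, we get
\[
[-\beta_2]=1,\qquad[\beta_2-\beta_4]=[\beta_4-\beta_6]=\dots=0 .
\]
The integers $k$ with $[k]=0$ form a group, and $\beta_n=0$ for large $n$. Hence $[-\beta_2]=0$, which is a contradiction.
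\end{proof}

\begin{Lem}\label{quad}
Let $Z\in\cA_+$ be homogeneous of degree $d+2\geq4$, and of degree $2$ in $u_0$. Suppose that $\cE(z)Z$ is a polynomial in $z$, where $\cE(z)$ is given by (\ref{Eop}). Then $Z=C(\kappa\la^d+F_0\vartheta)$ for some $\kappa\in\C$ and some skew-symmetric homogeneous polynomial $\vartheta$ of degree $d-1$.
\end{Lem}
\begin{proof}
We embed $\cA_+$ in $\cD$ by Lemma \ref{spec}, with $F=F_0$ and $\epsilon=1$. The operator $\cE(z)$ multiplies a term $f\rho^\nu$ on the left by
\[
\prod_{\nu_a>0}\ \prod_{j=0}^{\nu_a-1}(1-z\om^j\la_a)\ \prod_{\nu_a<0}\ \prod_{j=1}^{-\nu_a}(1-z\om^{-j}\la_a)^{-1}.
\]
This is a polynomial in $z$ only if all $\nu_a\geq0$. Since $\sum\nu_a=2$ for the terms of $Z$, we have
\[
Z=\sum_{1\leq a\leq b}Z_{ab}\,\rho_b\rho_a ,
\]
where the $Z_{ab}$ are rational functions.

This expression has a permutation symmetry. Fix $n$ such that $Z$ involves only $u_0,\dots,u_{2n-1}$. Let $\mathcal R$ be the algebra generated by $\C(\la_1,\dots,\la_n)$ and $\rho_1^{\pm1},\dots,\rho_n^{\pm1}$. It is a Noetherian domain, and we denote its skew field of fractions by $\mathcal Q$. The symmetric group $S_n$ acts on $\mathcal R$ and $\mathcal Q$ by permuting the pairs $(\la_a,\rho_a)$.

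Put $\tau_n=0$. The moments become $\sum_{b=1}^n\la_b^k\rho_b$, and $v_0,\dots,v_{2n-1}$ become invertible elements of the completion of $\mathcal R$ with respect to height. This completion is contained in that of $\mathcal Q$. By (\ref{tri}), these elements lie in $\mathcal Q$ and are fixed by $S_n$. Therefore $\sum_{a\leq b\leq n}Z_{ab}\rho_b\rho_a$ is $S_n$--invariant for all large $n$.

Let $Q_0(u_1,u_3,\dots)u_0^2$ be the part of $Z$ without the letters $u_2,u_4,\dots$. Then $Z_{11}=Q_0(\la_1,\la_2,\dots)$. This polynomial is symmetric in $\la_2,\dots,\la_n$ for all large $n$, so it equals $\kappa\la_1^d$. Subtracting $\kappa\,C(\la^d)$ from $Z$, we may assume that $Q_0=0$. By symmetry, all $Z_{aa}$ then vanish.

Let $Q_1(u_1,u_3,\dots)u_2u_0^2$ be the part of $Z$ which is linear in $u_2$ and free of $u_4,u_6,\dots$. Then
\[
Z_{12}\,\rho_2\rho_1=Q_1(\la_1,\la_2,\dots)\,y_1\rho_1^2=\frac{Q_1}{\la_1}\,\Omega,\qquad
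\Omega=(\la_1-\la_2)F_0(\la_2,\la_1)\,\rho_2\rho_1 .
\]
By symmetry in $\la_3,\dots,\la_n$, the polynomial $Q_1$ depends only on $\la_1$ and $\la_2$. By (\ref{rho}), $\Omega$ is fixed by the transposition $(1\,2)$. Hence $s=Q_1/\la_1$ is symmetric. It has no pole at $\la_2=0$, and so it is a polynomial of degree $d-2$.

The element $C(\mu F_0s)$ has no terms in $\rho_a^2$, and its term in $\rho_2\rho_1$ is $s(\la_1,\la_2)\Omega$. By symmetry, it equals $Z$. Finally, $C((\la+\mu)F_0s)=0$ in $\cA_+$, so we can take $\vartheta=\frac12(\mu-\la)s$.
\end{proof}

\end{document}
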